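# The rank of a sparse random graph under all weightings and over all fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad, Müller and Zhu determined the asymptotic rank of a weighted configuration model over an arbitrary field. They assumed that the degree distribution satisfies a log-concavity condition, that the weights are symmetric, and that the weights are independent of the graph. We remove all three assumptions. With high probability, the rank formula holds simultaneously for all fields and all nonzero edge weights.

This follows from a counting theorem. Among graphs with $n$ vertices and $m=O(n)$ edges, at most $n^{m-t/2}(\log n)^{O(n)}$ support a zero-diagonal matrix, over some field, whose rank falls short of its term rank by $t$ or more. The exponent $t/2$ is optimal. We also treat matrices with arbitrary diagonal and block matrices.

## 1. Introduction

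Graphs are simple and have vertex set $[n]$. We write $\nu(G)$ for the matching number of $G$.

A matrix $A\in\mathbb F^{n\times n}$ is *supported on* $G$ if $A_{uv}=0$ for all distinct non-adjacent $u,v$. It is a *weighting* of $G$ if, in addition, $A_{uv}\ne0$ for all adjacent $u,v$. Symmetry is not required.

We write $\operatorname{rk}$ and $\operatorname{nul}$ for rank and nullity. The *term rank* $\operatorname{trk}A$ is the largest number of nonzero entries of $A$ lying in distinct rows and distinct columns. We write $\operatorname{trk}G$ for the term rank of the adjacency matrix of $G$.

The configuration model $\mathrm{CM}_n$ is obtained from a possibly random degree sequence by pairing the half-edges uniformly, erasing loops and merging multiple edges. Let $n_k$ be the number of vertices of prescribed degree $k$. The standard regularity condition is that, for some probability distribution $(p_k)$,

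$$
\frac{n_k}{n}\to p_k\ \ \text{for each }k,\qquad \sum_k\frac{kn_k}{n}\to\sum_k kp_k\in(0,\infty),\qquad\text{in probability.}\tag{D}
$$

Put $\psi(\alpha)=\sum_kp_k\alpha^k$ and

$$
R_\psi(\alpha)=2-\psi\bigl(1-\psi'(\alpha)/\psi'(1)\bigr)-\psi(\alpha)-(1-\alpha)\psi'(\alpha).
$$

### 1.1 Previous results

The normalized real rank of the unweighted adjacency matrix of $\mathrm{CM}_n$ converges to $\min_{[0,1]}R_\psi$. Bordenave, Lelarge and Salez [4] proved this under a condition on $\psi$, which was removed in [3]. These proofs are spectral. For unweighted graphs over $\mathbb R$, exact results are known for random regular graphs [12] and Erdős–Rényi graphs [8].

Over arbitrary fields, and with weights independent of the graph, Coja-Oghlan, Ergür, Gao, Hetterich and Rolvien [6] treated biadjacency matrices of random bipartite graphs with given degrees. Van der Hofstad, Müller and Zhu treated Erdős–Rényi graphs [10], and then configuration models.

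**Theorem** ([11, Theorems 2.4 and 3.1]). *Assume the $L^1$ form of (D). Assume also that $\psi''$ is log-concave on $(0,1)$, or that $\sum_k k(k-2)p_k\le0$. Fix a field and deterministic symmetric matrices $J_n$ with nonzero entries. Let $A_n$ be the zero-diagonal weighting of $\mathrm{CM}_n$ with weights taken from $J_n$. Then $\operatorname{rk}(A_n)/n\to\min_{[0,1]}R_\psi$ in probability, uniformly in the choice of $J_n$.*

They ask in [11, §3.5.2] whether log-concavity can be removed.

### 1.2 New results

We answer this question affirmatively. Moreover, the field and the weights may be chosen after the graph has been revealed.

**Theorem 1.** *Assume only (D). Then*

$$
\sup_{\mathbb F,\,A}\ \Bigl|\frac{\operatorname{rk}A}{n}-\min_{\alpha\in[0,1]}R_\psi(\alpha)\Bigr|\longrightarrow0\quad\text{in probability},
$$

*where the supremum is over all fields $\mathbb F$ and all zero-diagonal weightings $A$ of $\mathrm{CM}_n$ over $\mathbb F$.*

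For example, $\psi(\alpha)=(4\alpha^3+\alpha^{15})/5$ is not covered by [11]. Here $R_\psi(3/4)<0.99$, so the nullity is linear in $n$ although the limiting minimum degree is $3$.

Theorem 1 comes from a statement that involves no random model. For a weighting $A$ of $G$ and $S\subseteq[n]$, let $c_A(S)$ be the number of components of $G-S$ that are trees and whose principal submatrix in $A$ is singular. Put

$$
\beta(A)=\max_{S\subseteq[n]}\bigl(c_A(S)-|S|\bigr).
$$

Let $\delta(G)$ be the least $t\ge0$ such that, over every field, every matrix $A$ supported on $G$ satisfies the following.

- **(a)** If the diagonal of $A$ is zero, then $\operatorname{rk}A\ge\operatorname{trk}A-t$.
- **(b)** If $A$ is a weighting of $G$, with any diagonal, then $\operatorname{nul}A\le\beta(A)+t$.
- **(c)** If the diagonal of $A$ has no zero entry, then $\operatorname{rk}A\ge n-\nu(G)-t$.

Each bound is tight up to $t$. For (a), we always have $\operatorname{rk}A\le\operatorname{trk}A$. For (b), the singular components of $G-S$ give $c_A(S)$ independent vectors $x$ with $Ax$ supported on $S$, so $\operatorname{nul}A\ge\beta(A)$. For (c), putting ones on the diagonal and on the edges of a maximum matching gives rank $n-\nu(G)$.

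**Theorem 2.** *For every $D\ge1$ there is $C$ such that, for all large $n$, all $m\le Dn$ and all $t\ge0$,*

$$
\#\{G:\ |E(G)|=m,\ \delta(G)\ge t\}\ \le\ n^{m-t/2}(\log n)^{Cn}.
$$

*If $t$ is an even integer with $2t\le\min(m,n/2)$, this number is at least $n^{m-t/2}C^{-n}$.*

Call a sequence of random graphs $\mathbf G$ *diffuse* if, for each $D$,

$$
\mathbb P(\mathbf G=G)\le n^{-|E(G)|}(\log n)^{O(n)}
$$

uniformly over graphs $G$ with at most $Dn$ edges. Every model with independent edges of probability $O(1/n)$ is diffuse, including sparse stochastic block models. Conditioning on an event of probability at least $\exp(-O(n))$ preserves the property. Put

$$
\rho_n=\frac{n\log\log n}{\log n}.
$$

**Corollary 3.** *Fix $D\ge 1$. Let $\mathbf G$ be diffuse, or let $\mathbf G=\mathrm{CM}_n$ for an arbitrary degree sequence with sum at most $2Dn$. Then, uniformly in $t\ge0$,*

$$
\mathbb P\bigl(|E(\mathbf G)|\le Dn,\ \delta(\mathbf G)\ge t\bigr)\le n^{-t/2}(\log n)^{O(n)}.
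$$

*In particular, $\delta(\mathbf G)=O(\rho_n)$ outside an event of probability at most $(\log n)^{-n}+\mathbb P(|E(\mathbf G)|>Dn)$.*

**Corollary 4.** *Each of the following holds with high probability, simultaneously over all fields.*

1. *Fix $d\ge3$. Every weighting of the uniform random $d$-regular graph, with any diagonal, has nullity $O(\rho_n)$.*
2. *Fix $c>0$. The minrank of $\mathbf G=G(n,c/n)$ is $n-\nu(\mathbf G)-O(\rho_n)$. Here the minrank is the least rank of a matrix supported on $\mathbf G$ with no zero on its diagonal.*
3. *Fix $b,d\ge1$, and let $\Pi_1,\dots,\Pi_d$ be independent uniform $n\times n$ permutation matrices. For all $A_1,\dots,A_d\in\mathbb F^{b\times b}$,*
$$
\operatorname{nul}\Bigl(\sum_iA_i\otimes\Pi_i\Bigr)=\kappa n+O(\rho_n),\qquad \kappa=\max_{U\le\mathbb F^b}\Bigl(\dim U-\dim\sum_iA_iU\Bigr).
$$

Alon, Balla, Gishboliner, Mond and Mousset [1] determined the minrank of $G(n,p)$ over arbitrary fields up to a constant factor, for $1/n\le p\le 1-n^{-0.99}$. They asked how close it is to the clique cover number. That number lies between the minrank and $n-\nu$, so part 2 shows that their ratio tends to $1$ when $p=c/n$.

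We do not claim that the error $\rho_n$ is optimal for any of these particular models.

### 1.3 Method

We first pass to a subspace of the kernel, of small codimension, on which the coordinates are well spread. This is a deterministic variant of the pinning used in [6, 10, 11]. An unexplained nullity $t$ then forces about $t/2$ edges to impose redundant equations.

The main step shows that these edges can be wired in only $(\log n)^{O(n)}$ ways, even when the field and the weights are unknown. We use the zero-pattern argument of Rónyai, Babai and Ganapathy [15], in the form due to Nelson [14] that covers all fields at once. Zero-patterns were applied to minrank in [1]. Applied to polynomially many minors, that argument gives only a bound $n^{O(n)}$, which is useless here. The new point is that $O(\log^2n)$ minors suffice to distinguish one wiring from all the others.

The quantity $\chi$ below is an Euler characteristic, closely related to Friedman's excess of a sheaf on a graph [7]. Formulas of the same type as $\beta(A)$ are known for the point spectrum of infinite trees [2, 16].

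Throughout, $n$ is large. We often use

$$
n^r/r!\le3^n\qquad(r\ge0).\tag{1}
$$

In particular, there are at most $n^r3^n$ graphs on $[n]$ with $r$ edges.

## 2. Linear systems on graphs

Fix $b\ge1$. A *half-edge at $v$* is a pair $h=(v,e)$ with $v\in e\in E(G)$.

A *$b$-system* on $G$ over $\mathbb F$ has an unknown $z_v\in\mathbb F^b$ for each vertex and an unknown $y_h\in\mathbb F^b$ for each half-edge. The *local equations* at $v$ are

$$
P_hz_v+P'_hy_h=0\quad(h\text{ at }v),\qquad Q_vz_v+\sum_{h\text{ at }v}Q_hy_h=0,\tag{2}
$$

where $P_h,P'_h,Q_v,Q_h$ are arbitrary $b\times b$ matrices. The *gluing equation* of an edge with half-edges $h,h'$ is $y_h=y_{h'}$.

Let $K$ be the space of solutions of all these equations. Let $\pi_e:K\to\mathbb F^b$ give the common value of $y$ on the two half-edges of $e$.

For a subspace $K'\le K$, put $U_e=\pi_e(K')$. Let $L_v$ be the space of tuples $(z_v,(y_h)_{h\text{ at }v})$ that satisfy (2) and have $y_h\in U_e$ for every $h=(v,e)$. Define

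$$
\chi(K')=\sum_v\dim L_v-\sum_e\dim U_e .
$$

The *defect* of the system is $\dim K-\max_{K'\le K}\chi(K')$. It is nonnegative, because gluing $e$ imposes at most $\dim U_e$ conditions on $\bigoplus_vL_v$. Let $\delta_b(G)$ be the largest defect of a $b$-system on $G$ over any field.

**Theorem 5.** *Fix $b$ and $D$. Uniformly for $m\le Dn$ and $t\ge0$,*

$$
\#\{G:\ |E(G)|=m,\ \delta_b(G)\ge t\}\le n^{m-t/b}(\log n)^{O(n)}.
$$

We need two lemmas. The first uses the Rado–Horn theorem [13]: a finite family of vectors can be partitioned into $q$ linearly independent subfamilies if every subfamily $Y$ satisfies $|Y|\le q\dim\operatorname{span}Y$.

**Lemma 6.** *Consider a $b$-system on a graph with $m$ edges, and let $q\ge1$ be an integer. There is a subspace $K'\le K$ of codimension at most $bm/q$ with the following property.*

*Let $X$ be a set of edges. For $e\in X$, let $\ell_e$ be a linear form on $\mathbb F^b$ that is not identically zero on $\pi_e(K')$. Then $X$ can be coloured with $q$ colours so that, within each colour class, the forms $\ell_e\circ\pi_e$ are linearly independent on $K'$.*

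*Proof.* Choose $K'$ to minimize

$$
\Phi(K')=q(\dim K-\dim K')+\sum_e\dim\pi_e(K').
$$

Since $\Phi(K')\le\Phi(K)\le bm$, the codimension of $K'$ is at most $bm/q$.

Let $Y\subseteq X$, and suppose that the forms $\ell_e\circ\pi_e$, $e\in Y$, have rank $r$ on $K'$. Their common kernel $K''$ has codimension $r$ in $K'$, and $\pi_e(K'')\subsetneq\pi_e(K')$ for each $e\in Y$. Hence

$$
\Phi(K')\le\Phi(K'')\le\Phi(K')+qr-|Y|.
$$

Thus $|Y|\le qr$, and the Rado–Horn theorem applies. ∎

The second lemma is the argument of [14, 15].

**Lemma 7.** *Let $p_1,\dots,p_r\in\mathbb Z[w_1,\dots,w_M]$ have degree at most $\Delta$ and coefficients of absolute value at most $H$, where $H\ge1$. Suppose there are fields $\mathbb F_j$ and points $w^{(j)}\in\mathbb F_j^M$, for $j\in[r]$, such that $p_i(w^{(j)})\ne0$ if and only if $i=j$. Then*

$$
r\le\Bigl[\tbinom{M+\Delta}{M}\log_2(12H)\Bigr]^2 .
$$

*Proof.* The polynomial $\sum_{i\in I}p_i$ is nonzero at $w^{(j)}$ exactly when $j\in I$. So the $2^r$ subset sums are distinct.

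Let $B=\binom{M+\Delta}{M}$ be the number of monomials of degree at most $\Delta$. Each subset sum has integer coefficients in $[-rH,rH]$, so $2^r\le(3rH)^B$. Since $\log_2r\le2\sqrt r$, this gives $r\le B\sqrt r\,\log_2(12H)$. ∎

## 3. Proof of Theorem 5

Put $q=\lceil\log n\rceil$. For each graph $G$ with $m$ edges and $\delta_b(G)\ge t$, fix a field and a $b$-system of defect at least $t$. Fix a subspace $K'$ as in Lemma 6, with associated spaces $U_e$ and $L_v$. All further choices are also made once for each $G$.

### Step 1. Redundant edges

Start with the space $\bigoplus_vL_v$, which contains $K'$. Impose the gluing equations one edge at a time, in lexicographic order.

Suppose that the edge $e$, with half-edges $h,h'$, is about to be glued. The map $y_h-y_{h'}$ sends the current space into $U_e$. Call $e$ *redundant* if this map is not onto. In that case, choose a linear form $\ell_e$ on $\mathbb F^b$ that vanishes on the image but not on all of $U_e$.

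Let $k$ be the number of redundant edges. Gluing any other edge $e$ lowers the dimension by exactly $\dim U_e$, and the final space contains $K'$. Therefore $\dim K'\le\chi(K')+bk$. Since

$$
t\le\dim K-\chi(K')\le\dim K'+bm/q-\chi(K'),
$$

we obtain

$$
k\ge t/b-m/q.\tag{3}
$$

We prove the following claim.

> For each $k$, at most $n^{m-k}(\log n)^{O(n)}$ of our graphs have exactly $k$ redundant edges.

The theorem follows by summing over the values $k\le m$ that satisfy (3), because $n^{m/q}\le\exp(m)$. For $k\le1$ the claim follows from (1), so assume $k\ge2$.

### Step 2. Skeletons

Let $e_1,\dots,e_k$ be the redundant edges in lexicographic order, and let $G_0$ be the graph formed by the other edges.

Let $u_i$ be the smaller endpoint of $e_i$, so that $u_1\le\dots\le u_k$. List the larger endpoints, with multiplicity, as $v_1\le\dots\le v_k$. Choose a permutation $\sigma$ of $[k]$ such that

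$$
e_i=u_iv_{\sigma(i)}\qquad(i\in[k]).
$$

Name the half-edge of $e_i$ at $u_i$ by $h_i$, and its other half-edge by $h'_{\sigma(i)}$. Thus $h'_j$ is always at $v_j$.

Apply Lemma 6 to the forms $\ell_{e_i}$ to get a colouring $c:[k]\to[q]$, and put $c'=c\circ\sigma^{-1}$.

The data $G_0,(u_i),(v_j)$ determine the set of named half-edges and the vertex at which each lies. They therefore determine a common list of $s=b(n+2m)$ scalar unknowns. Introduce a separate indeterminate for each entry of:

- the matrices $Q_v,P_h,P'_h,Q_h$;
- one further $b\times b$ matrix $T_h$ for each half-edge $h$;
- a linear form $f_i$ in $y_{h_i}$ and a linear form $g_i$ in $y_{h'_i}$, for each $i\in[k]$.

Denote the list of these $M=b^2(n+8m)+2bk$ indeterminates by $w$. We regard $f_i$ and $g_i$ as row vectors of length $s$.

Let $B_\sigma(w)$ be the coefficient matrix of the following equations.

- First come the local equations, the equations $T_hy_h=0$, and the gluing equations of $G_0$. They are listed in a fixed order that does not depend on $\sigma$.
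- Then come $k$ blocks. Block $i$ consists of the $b$ rows of $y_{h_i}-y_{h'_{\sigma(i)}}=0$.

This matrix has $b(n+5m)$ rows. Each of its entries is $0$, $\pm1$ or an indeterminate.

The system fixed for $G$ gives a value $w^G$ of $w$ in its field. Take the actual coefficient matrices of the system. For $h=(v,e)$, choose $T_h$ with kernel $U_e$. Give both $f_i$ and $g_{\sigma(i)}$ the coefficients of $\ell_{e_i}$.

Let $\Omega$ be the set of indices of those rows of $B_\sigma(w^G)$ that are not in the span of the rows above them. In every initial segment of this matrix, the $\Omega$-rows form a basis of the row space of that segment.

Define the *skeleton* of $G$ to be

$$
\bigl(G_0,\ (u_i),\ (v_j),\ c,\ c',\ \Omega\bigr).
$$

By (1), the number of possible skeletons is at most

$$
n^{m-k}3^n\cdot4^{n+k}\cdot q^{2k}\cdot2^{b(n+5m)}=n^{m-k}(\log n)^{O(n)}.
$$

The skeleton and $\sigma$ together determine $G$. It remains to show that at most $(\log n)^{O(n)}$ of our graphs share a skeleton.

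### Step 3. Two properties of $w^G$

For a colour $a\in[q]$ and a set $I\subseteq[k]$, define the *test matrix* $Z_{\sigma,a,I}(w)$. Its rows are:

- the $\Omega$-rows of $B_\sigma(w)$;
- the rows $f_i$ with $c(i)=a$ and $i\in I$;
- the rows $g_{\sigma(i)}$ with $c(i)=a$ and $i\notin I$.

At $w=w^G$ the following two statements hold.

**(P1)** *For each $i$, the vector $f_i-g_{\sigma(i)}$ is in the span of the $\Omega$-rows of $B_\sigma$ above block $i$.*

By the choice of $\ell_{e_i}$, this form vanishes on the space that was current just before $e_i$ was glued. So it is a linear combination of the equations defining that space. All of those equations occur above block $i$, and the $\Omega$-rows above block $i$ span them.

**(P2)** *The rows of each $Z_{\sigma,a,I}$ are linearly independent.*

Restrict a linear relation among these rows to $K'$. The rows of $B_\sigma$ vanish on $K'$, while both $f_i$ and $g_{\sigma(i)}$ restrict to $\ell_{e_i}\circ\pi_{e_i}$. By the choice of the colouring, the coefficients of all the $f$- and $g$-rows are zero. The remaining coefficients are zero because the $\Omega$-rows are independent.

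### Step 4. One polynomial for each graph

Fix a skeleton. Choose a family $\mathcal I$ of at most $2\lceil\log_2k\rceil$ subsets of $[k]$ such that, for all $i\ne j$, some member contains $i$ but not $j$. The sets obtained by prescribing one binary digit of $i-1$ have this property.

Let $G$ have the fixed skeleton and permutation $\sigma$. By (P2), for each $a\in[q]$ and $I\in\mathcal I$, there is a minor of $Z_{\sigma,a,I}(w)$ that uses all its rows and is nonzero at $w^G$. Let $p_G\in\mathbb Z[w]$ be the product of these $q|\mathcal I|$ minors. Then

$$
p_G(w^G)\ne0.\tag{4}
$$

Now let $\widetilde G\ne G$ have the same skeleton, and let $\tau\ne\sigma$ be its permutation. We show that

$$
p_G(w^{\widetilde G})=0.\tag{5}
$$

Let $i$ be the least index with $\sigma(i)\ne\tau(i)$, and put $j=\sigma^{-1}(\tau(i))$. Then $j\ne i$, and

$$
c(j)=c'(\sigma(j))=c'(\tau(i))=c(i).
$$

Choose $I\in\mathcal I$ with $i\in I$ and $j\notin I$. The test matrix $Z_{\sigma,c(i),I}$ contains the rows $f_i$ and $g_{\sigma(j)}=g_{\tau(i)}$.

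By the minimality of $i$, the matrices $B_\sigma(w)$ and $B_\tau(w)$ agree above block $i$. So this test matrix also contains every $\Omega$-row of $B_\tau(w)$ above block $i$. By (P1) for $\widetilde G$, its rows are linearly dependent at $w^{\widetilde G}$. The corresponding factor of $p_G$ vanishes there, which proves (5).

Each chosen minor has order at most $s$. So it has degree at most $s$, and the absolute values of its coefficients sum to at most $s!\le s^s$. By (4) and (5), Lemma 7 applies with

$$
\Delta=sq|\mathcal I|=O(n\log^2n),\qquad H=s^\Delta.
$$

Since $n\le M=O(n)$, we have

$$
\binom{M+\Delta}{M}\le\Bigl(\frac{3(M+\Delta)}M\Bigr)^M=(\log n)^{O(n)},
$$

while $\log H$ is bounded by a polynomial in $n$. Hence at most $(\log n)^{O(n)}$ graphs have the given skeleton. This proves the claim and the theorem. ∎

## 4. Proof of Theorem 2

The upper bound follows from Theorem 5 and the next proposition.

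**Proposition 8.** *For every graph $G$, we have $\delta(G)\le\delta_2(G)$.*

*Proof.* Let $A$ be supported on $G$. We encode the equation $Ax=0$ as a $2$-system.

Write $z_v=(x_v,x'_v)$. For a half-edge $h$ of the edge $uv$, index the two coordinates of $y_h$ by $u$ and $v$. The local equations at $v$ are

$$
y_h(v)=x_v\quad(h\text{ at }v),\qquad x'_v=0,\qquad A_{vv}x_v+\sum_{h=(v,uv)}A_{vu}\,y_h(u)=0.\tag{6}
$$

These have the form (2). We identify $K$ with $\ker A$, so that $\pi_{uv}(x)=(x_u,x_v)$. Then

$$
\operatorname{nul}A\le\max_{K'\le\ker A}\chi(K')+\delta_2(G).
$$

It suffices to bound every $\chi(K')$ by $n-\operatorname{trk}A$ in case (a), by $\beta(A)$ in case (b), and by $\nu(G)$ in case (c).

**Computing $\chi$.** Fix $K'\le\ker A$. We may assume that $K'$ contains the unit vector of every isolated vertex $v$ with $A_{vv}=0$. Adding these vectors changes no $U_e$, and so does not change $\chi$.

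Make the following definitions.

- $N$ is the set of vertices $v$ such that $x_v\ne0$ for some $x\in K'$.
- An edge $uv$ is *tied* if $u,v\in N$ and $\dim U_{uv}=1$. Then $x_u$ is a fixed nonzero multiple of $x_v$ on $K'$.
- $G^*$ is the graph with vertex set $N$ formed by the tied edges.
- $F_v$ is the set of neighbours $u\in N$ of $v$ for which $uv$ is not tied.
- $W$ is the set of vertices $v$ such that $A_{vu}\ne0$ for some $u\in F_v$.

We claim that

$$
\dim L_v=\mathbf 1_{v\in N}+|F_v|-\mathbf 1_{v\in W}.\tag{7}
$$

For isolated $v$ this follows from our assumption on $K'$. For any other $v$, first omit the last equation of (6). The remaining conditions, including $y_h\in U_e$, say exactly the following.

- The unknown $x_v$ is free if $v\in N$, and zero otherwise.
- For $h=(v,uv)$, the unknown $y_h(u)$ is zero if $u\notin N$, is a fixed multiple of $x_v$ if $uv$ is tied, and is free if $u\in F_v$.

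If $v\in W$, the last equation of (6) lowers the dimension by one. If $v\notin W$, it reduces to $\lambda x_v=0$ for some scalar $\lambda$. This is vacuous when $v\notin N$. When $v\in N$, it is satisfied by a vector of $K'$ with $x_v\ne0$, so $\lambda=0$. This proves (7).

An edge $e$ that is not tied contributes exactly $\dim U_e$ to $\sum_v|F_v|$. A tied edge contributes $0$ and has $\dim U_e=1$. Therefore

$$
\chi(K')=|N|-|W|-|E(G^*)|.\tag{8}
$$

**Case (a).** Let $\Gamma$ be the set of rows having a nonzero entry in a column of $N$. Each such row has at least two such entries, since a single one would force a coordinate in $N$ to vanish on $K'$.

If $v\in\Gamma\setminus W$, then these entries lie on tied edges, because the diagonal is zero. So $v$ has degree at least $2$ in $G^*$. Hence $|\Gamma\setminus W|\le|E(G^*)|$, and (8) gives $\chi(K')\le|N|-|\Gamma|$.

The rows in $\Gamma$ and the columns outside $N$ cover all nonzero entries of $A$. Thus $\operatorname{trk}A\le|\Gamma|+n-|N|$, and $\chi(K')\le n-\operatorname{trk}A$.

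**Closed components.** Call a component of $G^*$ *closed* if it is a tree and contains no vertex of $W$. In (8), a closed component contributes $1$ and any other component contributes at most $0$. Hence

$$
\chi(K')\le\#\{\text{closed components}\}-|W\setminus N|.\tag{9}
$$

**Case (b).** Since $A$ is a weighting, $v\in W$ if and only if $F_v\neq\emptyset$. So $S=W\setminus N$ is the set of vertices outside $N$ that have a neighbour in $N$.

Let $C$ be a closed component. Every edge from $C$ to $N$ is tied, and so is an edge of the tree $C$. All other neighbours of $C$ lie in $S$. Thus $C$ is a tree component of $G-S$.

Choose $x\in K'$ whose restriction $x_C$ is nonzero. Since $x$ vanishes on $S$, the principal submatrix on $C$ annihilates $x_C$, and so is singular. By (9), $\chi(K')\le c_A(S)-|S|\le\beta(A)$.

**Case (c).** Suppose that a closed component is a single vertex $v$. Then $A_{vv}$ is the only nonzero entry of row $v$ in the columns of $N$. This forces $x_v=0$ on $K'$, a contradiction. So every closed component contains an edge, and (9) gives $\chi(K')\le\nu(G)$. ∎

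**The lower bound in Theorem 2.** Put $j=t/2$. Place $j$ disjoint $4$-cycles on the first $4j$ vertices, and any $m-4j$ edges on the remaining vertices. By (1), the number of ways to do this is

$$
\frac{(4j)!}{8^jj!}\binom{\binom{n-4j}2}{m-4j}\ \ge\ \frac{(3j)!}{8^j}\Bigl(\frac n{10D}\Bigr)^{m-4j}\ \ge\ n^{m-j}C^{-n}.
$$

The adjacency matrix of a $4$-cycle has rank $2$ and term rank $4$. Both quantities are additive over components, so each of these graphs has $\delta(G)\ge2j=t$. ∎

## 5. Random graphs

### Proof of Corollary 3

For diffuse $\mathbf G$, multiply the bound of Theorem 2 by $n^{-m}(\log n)^{O(n)}$ and sum over $m\le Dn$.

For the configuration model, condition on the degree sequence, and let its sum be $2\mu\le2Dn$. Let $X$ be the set of vertices of prescribed degree greater than $\log n$. Then $|X|\le2Dn/\log n$. For a graph $G$, write $G^-$ for the graph obtained by deleting all edges that meet $X$.

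We first show that $\mathbf G^-$ is diffuse. Consider a fixed graph with $r\le\mu$ edges, none meeting $X$. There are at most $(\log n)^{2r}$ ways to choose half-edges realizing it. By (1), the probability that $\mathbf G$ contains it is at most

$$
\frac{(\log n)^{2r}}{(2\mu-1)(2\mu-3)\cdots(2\mu-2r+1)}\le\frac{(\log n)^{2r}}{r!}\le n^{-r}(\log n)^{O(n)}.
$$

So $\mathbf G^-$ is diffuse, with constants depending only on $D$.

Next we show that, for every $G$,

$$
\delta(G)\le\delta(G^-)+2|X|.\tag{10}
$$

Given $A$ supported on $G$, form $A^-$ by setting the rows and columns in $X$ to zero. In cases (b) and (c), then put ones in the diagonal positions of $X$. In each case, $A^-$ is a matrix of the same kind for $G^-$.

- In case (a), $\operatorname{rk}A\ge\operatorname{rk}A^-$ and $\operatorname{trk}A\le\operatorname{trk}A^-+2|X|$.
- In case (b), $\operatorname{nul}A\le\operatorname{nul}A^-+|X|$. Also $\beta(A^-)\le\beta(A)+|X|$, as one sees by replacing $S$ with $S\cup X$.
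- In case (c), $\operatorname{nul}A\le\operatorname{nul}A^-+|X|$ and $\nu(G^-)\le\nu(G)$.

This proves (10). Since $n^{|X|}\le\exp(2Dn)$, the tail bound for $\mathbf G^-$ gives the tail bound for $\mathbf G$. The last assertion of the corollary follows by taking $t$ to be a large multiple of $\rho_n$. ∎

### Proof of Theorem 1

We use two published results.

- Under (D), the configuration model converges locally in probability to the unimodular Galton–Watson tree with degree distribution $(p_k)$ [9, Theorem 4.1]. Erasing loops and merging multiple edges does not affect neighbourhoods that are trees.
- If graphs $G_n$ on $n$ vertices converge locally to this tree, then $2\nu(G_n)/n\to\min_{[0,1]}R_\psi$ [5, Theorem 2]. The function $F$ there satisfies $1-F(1-\alpha)=R_\psi(\alpha)$.

Random degree sequences and convergence in probability are handled by conditioning and passing to almost surely convergent subsequences. Thus

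$$
2\nu(\mathrm{CM}_n)/n\to\min_{[0,1]}R_\psi\quad\text{in probability}.\tag{11}
$$

We compare term rank and matching number as in the upper bound of [11]. Let $\operatorname{cyc}(G)$ be the largest number of vertex-disjoint cycles in $G$. Then

$$
2\nu(G)\le\operatorname{trk}G\le2\nu(G)+\operatorname{cyc}(G).\tag{12}
$$

The first inequality is clear. For the second, take $\operatorname{trk}G$ nonzero entries in distinct rows and columns, and regard the entry $(u,v)$ as an arc from $u$ to $v$. These arcs form vertex-disjoint directed paths and cycles. A path or an even cycle with $r$ arcs contains a matching of size at least $r/2$. An odd cycle with $r$ arcs has $r\ge3$, so it is a cycle of $G$, and it contains a matching of size $(r-1)/2$. This proves (12).

Fix $r$. In a family of disjoint cycles, at most $n/r$ have length greater than $r$. Each of the others contains a vertex whose $r$-neighbourhood is not a tree. By local convergence, the proportion of such vertices in $\mathrm{CM}_n$ tends to $0$ in probability. Since $r$ is arbitrary, $\operatorname{cyc}(\mathrm{CM}_n)/n\to0$ in probability.

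Together with (11) and (12), this gives $\operatorname{trk}(\mathrm{CM}_n)/n\to\min R_\psi$ in probability.

Finally, every zero-diagonal weighting $A$ of $\mathrm{CM}_n$, over every field, satisfies

$$
\operatorname{trk}(\mathrm{CM}_n)-\delta(\mathrm{CM}_n)\le\operatorname{rk}A\le\operatorname{trk}(\mathrm{CM}_n).
$$

By (D), there is a constant $D$ such that the degree sum is at most $2Dn$ with high probability. Corollary 3 then gives $\delta(\mathrm{CM}_n)=O(\rho_n)=o(n)$ with high probability. ∎

### Proof of Corollary 4

**Part 1.** The uniform $d$-regular graph is the configuration model conditioned on the pairing being simple. For fixed $d$, this event has probability bounded away from zero. So $\delta=O(\rho_n)$ with high probability.

In a $d$-regular graph $G$, a tree component $C$ of $G-S$ sends $d|C|-2(|C|-1)\ge d$ edges to $S$. Hence there are at most $|S|$ such components, and $\beta(A)=0$ for every weighting $A$. Now apply (b).

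**Part 2.** The graph $G(n,c/n)$ is diffuse and has $O(n)$ edges with high probability. Apply (c), together with the matching construction that shows it is tight.

**Part 3.** The matrix maps $U^n$ into $(\sum_iA_iU)^n$ for every subspace $U$, so its nullity is at least $\kappa n$.

For the upper bound, write its kernel as the set of $(z_v)_{v\in[n]}$ satisfying

$$
\sum_iA_iz_{\gamma_i(r)}=0\qquad(r\in[n]),
$$

where the $\gamma_i$ are independent uniform permutations. Let $\mathbf G$ be the bipartite graph on $2n$ vertices that joins each row $r$ to the columns $\gamma_i(r)$.

By (1), a uniform permutation takes $j$ prescribed values with probability at most $1/j!\le3^nn^{-j}$. So $\mathbf G$ contains $m$ given edges with probability at most $d^m3^{dn}n^{-m}$, and $\mathbf G$ is diffuse. By Theorem 5, $\delta_b(\mathbf G)=O(\rho_n)$ with high probability.

The kernel is the solution space of the following $b$-system on $\mathbf G$.

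- At a column vertex $v$, impose $y_h=z_v$ for each half-edge $h$.
- At a row vertex $r$, set the vertex unknown to zero and impose $\sum_hQ_hy_h=0$. For the edge from $r$ to $v$, the matrix $Q_h$ is the sum of those $A_i$ with $\gamma_i(r)=v$.

For $K'\le K$, let $U_v$ be the set of values of $z_v$ on $K'$. Then $U_e=U_v$ for every edge $e$ at the column $v$. By rank–nullity at each row vertex,

$$
\chi(K')\le\Theta+b\eta,\qquad \Theta=\sum_v\dim U_v-\sum_r\dim\sum_iA_iU_{\gamma_i(r)}.
$$

Here $\eta$ counts the rows $r$ for which two of the $\gamma_i(r)$ coincide. Its expectation is at most $\binom d2$, so $\eta\le\rho_n$ with high probability.

It remains to show that $\Theta\le\kappa n$. We use the covering argument of [7]. For a family $V=(V_g)$ of subspaces of $\mathbb F^b$, indexed by the permutations $g$ of $[n]$, put

$$
\widetilde\Theta(V)=\sum_g\Bigl(\dim V_g-\dim\sum_iA_iV_{\gamma_ig}\Bigr).
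$$

With sums and intersections taken termwise,

$$
\widetilde\Theta(V+V')+\widetilde\Theta(V\cap V')\ge\widetilde\Theta(V)+\widetilde\Theta(V').
$$

So a sum of maximizers is a maximizer, and there is a unique largest maximizer. The function $\widetilde\Theta$ is invariant under right translation of the index $g$. The largest maximizer is therefore a constant family, which gives $\widetilde\Theta\le n!\,\kappa$.

The family $V_g=U_{g(1)}$ has $\widetilde\Theta(V)=(n-1)!\,\Theta$. Hence $\Theta\le\kappa n$. ∎
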